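\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}

\begin{document}

\title{A short proof of the convergence of Ricci flow on atoroidal 3-manifolds with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bessi\`eres, Besson and Maillot proved that on an irreducible, atoroidal $3$-manifold which is not Seifert fibred, Ricci flow with bubbling-off carries any cusp-like metric to a hyperbolic one, with finitely many surgeries and curvature $O(1/t)$. We give a simpler proof. The curvature bound in the ends comes from the Poincar\'e inequality and a count of lattice points, and needs no geometric description of the thin part. The only minimal surfaces used are discs with fixed boundary.
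\end{abstract}

\section{Introduction}

A $3$-manifold $M$ without boundary is \emph{irreducible} when each embedded $2$-sphere is the boundary of a ball. It is \emph{atoroidal} when each embedded torus which is incompressible, that is $\pi_1$-injective, cuts off a product neighbourhood $T^2\times[0,\infty)$ of an end. Thurston hyperbolised Haken manifolds with these properties, Seifert manifolds excepted, and Perelman treated all closed ones by Ricci flow. Bessi\`eres, Besson and Maillot \cite{BBM15} showed that the flow also finds the hyperbolic metric on an open manifold, when it starts from a metric of the following kind.

\begin{defi}
A \emph{cusp} is $T^2\times[0,\infty)$ with a metric $h=ds^2+e^{-s}g_T$, where $g_T$ is flat. A metric $g$ on $M$ is \emph{cusp-like} if $M$ is the union of a compact set and finitely many cusps (possibly none), on each of which $g-\lambda h$ and all its derivatives tend to zero at infinity, for some $\lambda>0$ depending on the cusp.
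\end{defi}

Our purpose is to give a new proof of their main result, \cite[Theorem 1.2]{BBM15}. Ricci flow with bubbling-off is defined in Section~\ref{sec:flow}.

\begin{theo}[Bessi\`eres--Besson--Maillot]\label{thm:main}
Let $g_0$ be a cusp-like metric on a connected, orientable, irreducible, atoroidal $3$-manifold $M$ which is not Seifert fibred. Then $g_0$ is the initial value of a Ricci flow with bubbling-off $g(t)$, $t\in[0,\infty)$, on $M$ such that:
\begin{enumerate}[(i)]
\item for suitable base points, $t^{-1}g(t)$ converges in the smooth pointed topology, as $t\to\infty$, to a complete metric on $M$ of finite volume and constant curvature $-1/4$;
\item the number of singular times is finite;
\item there are $T,C>0$ such that $|\Rm|<Ct^{-1}$ on $M$ for all $t\ge T$.
\end{enumerate}
\end{theo}

\begin{corol}[Thurston, Perelman]
Let $M$ be the interior of a compact, connected, orientable $3$-manifold whose boundary components, if any, are tori. If $M$ is irreducible and atoroidal, it is Seifert fibred or hyperbolic.
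\end{corol}

Let us recall the earlier work. Bamler proved the analogues of (ii) and (iii) for closed manifolds whose aspherical pieces are hyperbolic \cite{Bam1}, and later for all closed manifolds \cite{Bam0}. Theorem~\ref{thm:main} has recently been applied to volume comparison on cusped manifolds \cite{JV}. Its proof in \cite{BBM15} has three substantial steps beyond Perelman's local estimates and the collapsing theorem. We replace each of them.

First, the thick part is followed forward in time, using a persistence theorem, a count of the surgeries that could destroy it, and Hamilton's harmonic maps \cite{Ham}, \cite[\S90]{KL}. We follow a single hyperbolic piece, backward and at discrete times. In that direction Perelman's estimate already excludes surgeries.

Second, the cusp tori are shown to be incompressible by means of Meeks--Yau discs with free boundary, whose boundary length has to be estimated. Minimal annuli with moving boundary are needed later. We use one inequality, for discs spanning a fixed curve, for both purposes. The computation is Hamilton's \cite{Ham}; versions with prescribed boundary occur in \cite{Per3,Bam2}.

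Third, the ends are decomposed according to the way they collapse, and the pieces are analysed in the universal cover \cite[Proposition 5.1 and Lemma 5.2]{Bam2}. This draws on the inner structure of the proof of the collapsing theorem. Removing it is our main simplification. We keep two ideas of Bamler \cite{Bam1}: Perelman's estimate should be applied in the universal cover, and annuli crossing an end have small normalised area. We read the second fact as giving a map $u$ from the end to a $2$-torus with $\int|du|$ small. Where the universal cover has bounded geometry, the Poincar\'e inequality for $u$ shows that one short loop forces two independent shorter ones. Counting orbit points then gives a \emph{universal} lower volume bound in the cover, which restores bounded geometry, and so one can walk along the whole end. The count adapts Gromov's argument for bounding the first Betti number \cite[Chapter 5]{Gro}. For the general principle that short loops of maximal rank prevent a cover from collapsing, see \cite{NZ}.

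Apart from textbook facts, we quote five results: the construction of Ricci flow with surgery (Theorem~\ref{thm:surgery}), Perelman's local estimate (Theorem~\ref{thm:perelman}), hyperbolic rigidity (Theorem~\ref{thm:rigid}), the solution of Plateau's problem, and the topological conclusion of the collapsing theorem (Theorem~\ref{thm:collapse}). All of them also underlie the original proof. The last serves only to show that some thick part exists. We use no result of \cite{BBM15} and no case of hyperbolisation.

Section~\ref{sec:flow} constructs the flow, and Section~\ref{sec:thick} follows a hyperbolic piece along it. Section~\ref{sec:area} contains the area estimate and its two consequences. Section~\ref{sec:noncollapse} proves noncollapsing in the universal cover, and Section~\ref{sec:proof} concludes.

From now on, \emph{$(M,g_0)$ is as in Theorem~\ref{thm:main}, all $3$-manifolds are orientable, and `hyperbolic' means complete, connected, of finite volume and of curvature $-1/4$.} We write $\tilde M$ for the universal cover, $R$ for scalar curvature, and $\bar g(t)=t^{-1}g(t)$.

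\section{Ricci flow with bubbling-off from a cusp-like metric}\label{sec:flow}

\subsection{Definition and construction}

\begin{defi}
A \emph{Ricci flow with bubbling-off} is a left continuous family of metrics $g(t)$ on a fixed manifold which solves $\partial_tg=-2\Ric$ outside a closed discrete set of \emph{singular times}, and has at each singular time a right limit $g_+(t)$ with
\[ g_+(t)\le g(t),\qquad \inf R_{g_+(t)}\ge\inf R_{g(t)}. \]
A product $W\times J$ in space-time is \emph{unscathed} if $g$ is smooth on it.
\end{defi}

A metric is \emph{normalised} if $\operatorname{tr}\Rm^2\le1$ and its unit balls have at least half the Euclidean volume. The next statement is \cite[Theorem 11.5]{BBM11}. Item (iii) is a property of the caps used there, established in \cite[Theorem 5.2.2]{B3MP}.

\begin{theo}\label{thm:surgery}
Let $\Gamma$ act freely, properly discontinuously and isometrically on a complete normalised $3$-manifold. This manifold is the initial slice of a $\Gamma$-equivariant Ricci flow with surgery on $[0,\infty)$, on which $\Gamma$ acts freely, with the following properties.
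\begin{enumerate}[(i)]
\item On a bounded time interval there are finitely many surgery times, and the slices are complete with uniformly bounded geometry. The Hamilton--Ivey pinching holds, in particular $R\ge-6/(1+4t)$. Points with $R\ge r(t)^{-2}$ have canonical neighbourhoods.
\item A surgery cuts along the middle spheres of a locally finite invariant family of disjoint strong $\delta(t)$-necks, glues in almost standard caps, and discards some components. The necks, caps and discarded components have $R>0$.
\item If one of these spheres bounds a ball $B$, the cap glued to its other side can be identified with $B$ so that the new metric is smooth and $g_+\le g$ on $B$.
\end{enumerate}
The positive function $r$ is universal, and $\delta$ may be taken below any given positive continuous function.
\end{theo}

Put $X=M$ if $M$ is closed and $X=\tilde M$ otherwise. The cusps of $M$ are $\pi_1$-injective, since an irreducible manifold with a compressible boundary torus is a solid torus, which is Seifert fibred. So they lift to horoballs with asymptotically constant curvature, and $X$ has bounded geometry. Theorem~\ref{thm:main} is invariant under parabolic rescaling, so we assume that $X$ is normalised.

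\begin{prop}\label{prop:flow}
There is a Ricci flow with bubbling-off $g(t)$, $t\ge0$, on $M$ starting at $g_0$, whose lift to $X$ satisfies (i) above and has surgeries as in (ii) and (iii), with $\delta$ as small as desired. On a cusp where $g_0-\lambda h\to0$, the tensor $g(t)-(\lambda+t)h$ and its derivatives tend to zero at infinity, uniformly for bounded $t$.
\end{prop}

\begin{proof}
A closed $M$ is irreducible and not spherical, and the flow is constructed in \cite[Chapters 5 and 11]{B3MP}. For open $M$, apply Theorem~\ref{thm:surgery} to $\tilde M$ and $\Gamma=\pi_1M$, and take the quotient. We follow one component by induction. Suppose that at time $t_0$, after surgery if there is one, it is $M$ with the stated asymptotics and is covered by $\tilde M$. Let $t_1>t_0$ be such that there is no surgery in $(t_0,t_1)$.

By Shi's estimates, all derivatives of curvature are bounded on $[t_0,t_1]$. Lift a cusp to a horoball, and recentre at points going to infinity in the cusp. The flows subconverge to a complete flow of bounded curvature on hyperbolic space which starts at $(\lambda+t_0)h$. By uniqueness \cite{CZ} it is $(\lambda+t)h$. This proves the asymptotics up to time $t_1$.

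Suppose that $t_1$ is a surgery time. By the sphere theorem $M$ is aspherical, so $\Gamma$ is torsion free and the surgery spheres have trivial stabilisers. They project to a locally finite family of disjoint embedded spheres in the relatively compact set $\{R>0\}$. The family is therefore finite. Its members bound balls, which are nested or disjoint. The complement of the maximal balls contains points with $R<0$, so it is not discarded. By (iii), capping it off gives $M$ with a metric $g_+\le g$, changed only on these balls. The caps have $R>0$, so $\inf R$ does not decrease. We forget the other components and continue.
\end{proof}

\subsection{Perelman's estimate}

In a complete Riemannian $3$-manifold, let $\rho(x)$ be the largest $r\le1$ such that $\sec\ge-r^{-2}$ on $B(x,r)$, and put
\[ v(x)=\rho(x)^{-3}\vol B(x,\rho(x)). \]
We write $v(x,t)$ for this quantity in $(M,\bar g(t))$, and $\tilde v(x,t)$ for its value at a lift of $x$ to $(\tilde M,\bar g(t))$. Lifting does not change $\rho$, so $\tilde v\ge v$.

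\begin{lem}\label{lem:near}
If $d(x,y)\le\rho(x)/4$, then $v(y)\ge v(x)/20$.
\end{lem}

\begin{proof}
The function $\rho$ is $1$-Lipschitz. Hence $\rho(y)\le\frac54\rho(x)$, and $B(y,\rho(y))$ contains $B(x,\rho(x)/2)$. By the Bishop--Gromov inequality, the latter ball has at least one tenth of the volume of $B(x,\rho(x))$.
\end{proof}

\begin{theo}[Perelman]\label{thm:perelman}
If the function $\delta$ is small enough, then for each $w>0$ there are $\tau=\tau(w)\in(0,\frac12)$ and constants $K_m(w)$ for which the following holds in $(X,\bar g(t))$ when $t$ is large, in terms of $w$ and, in (a), of $m$.
\begin{enumerate}[(a)]
\item If $r\le\tau$ and a ball $B(x,r)$ has $\sec\ge-r^{-2}$ and volume at least $wr^3$, then $|\nabla^m\Rm|\le K_mr^{-m-2}$ on it.
\item If $v(x)\ge w$, then $\rho(x)\ge\tau$ and $\inj(x)\ge\tau$. Moreover $B(x,\tau)\times[(1-\tau)t,t]$ is unscathed, and $|\Rm_{\bar g}|\le\tau^{-2}$ there.
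\end{enumerate}
\end{theo}

This is \cite[6.8 and 7.3]{Per2}. For complete slices which need not be compact it is proved in \cite[Proposition 3.2]{BamA}, from pinching, canonical neighbourhoods and sufficiently precise surgery; one chooses $\delta(t)$ to suit all $w\ge1/t$ and $m\le t$. The injectivity radius bound follows from the curvature and volume bounds \cite{CGT}. Lifting a ball does not decrease its volume, so the theorem holds in $M$ as well as in $X$. We fix such a $\delta$ and a flow $g(t)$ given by Proposition~\ref{prop:flow}.

\section{The thick part}\label{sec:thick}

We begin with the backward form of \cite[7.1--7.2]{Per2}, and include a proof because $M$ may be open.

\begin{prop}\label{prop:limit}
Suppose that $t_n\to\infty$ and $\liminf v(x_n,t_n)\ge w>0$. Then a subsequence of $(M,\bar g(t_n),x_n)$ converges smoothly to a pointed hyperbolic manifold $(H,h,x)$. If $f_n$ are the embeddings realising this convergence, then $f_n^*\bar g(t)\to h$ smoothly on compact sets, uniformly for $t\in[t_n/4,t_n]$.
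\end{prop}

\begin{proof}
Let $Q=R+6/(1+4t)\ge0$. The quantity $(1+4t)^{-3/2}\vol g(t)$ has derivative $-(1+4t)^{-3/2}\int_MQ$ and never jumps up. Hence $\vol\bar g(t)$ is bounded for $t\ge1$, and
\begin{equation}\label{eq:Q}
\int_1^\infty t^{-3/2}\int_MQ\,d\!\vol_{g(t)}\,dt<\infty .
\end{equation}
By Theorem~\ref{thm:perelman}(b), the flows $t_n^{-1}g(st_n)$ subconverge near $x_n$ for $s\le1$ close to $1$. By \eqref{eq:Q}, the limit has $R=-3/(2s)$. The equation $\partial_sR=\Delta R+\frac23R^2+2|\Ric^\circ|^2$ then shows that it is Einstein. Thus:
\begin{itemize}
\item[$(*)$] along any sequence with $t\to\infty$ and $v$ bounded away from zero, the sectional curvatures of $\bar g(t)$ tend to $-1/4$ and the derivatives of $\Rm$ tend to zero.
\end{itemize}

\begin{claim}\label{cl:ball}
For every $D$, the function $v(\cdot,t_n)$ is bounded away from zero on the $\bar g(t_n)$-balls $B(x_n,D)$ as $n\to\infty$.
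\end{claim}

Suppose that the supremum $D$ of the radii with this property is finite. It is positive by Lemma~\ref{lem:near}. Along a subsequence there are points $z_n$ with $d(x_n,z_n)\to D$ and $v(z_n,t_n)\to0$, and the open balls $B(x_n,D)$ converge to a possibly incomplete manifold $\Omega$ of curvature $-1/4$. The exponential map at its centre gives a surjective local isometry $e:B\to\Omega$, where $B=B(o,D)$ is a ball in hyperbolic space. It is injective on some $B(o,\eps)$.

The fibres of $e$ have bounded size. Indeed, let $p_1,\dots,p_N$ be distinct points of a fibre. Let $\gamma_i$ be the isometry of hyperbolic space with $\gamma_ip_i=p_1$ and $e\gamma_i^{-1}=e$ near $p_1$. Then $e\gamma_i^{-1}=e\gamma_j^{-1}$ on the convex set $\gamma_iB\cap\gamma_jB$. If $d(\gamma_io,\gamma_jo)<\eps$, injectivity on $B(o,\eps)$ gives $\gamma_i=\gamma_j$, so $i=j$. The points $\gamma_io$ are therefore $\eps$-separated in $B(p_1,D)$, which bounds $N$.

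Consequently there is $c>0$ such that \emph{every} ball of radius $r\le1$ in $\Omega$ has volume at least $2cr^3$. Take $y_n$ on a minimising segment from $x_n$ to $z_n$, at distance $\min(\tau(c),D)/4$ from $z_n$. These points subconverge in $\Omega$, and $\rho(y_n)$ stays away from zero. So $v(y_n,t_n)\ge c$ for large $n$, and then $\rho(y_n)\ge\tau(c)$. Lemma~\ref{lem:near} gives $v(z_n,t_n)\ge c/20$, a contradiction. This proves the claim.

The claim, $(*)$ and the volume bound give the hyperbolic limit. Now put $\tau=\tau(w/2)$ and $J_n=[(1-\tau)t_n,t_n]$. By Theorem~\ref{thm:perelman}(b), $v(x_n,t)$ is bounded away from zero for $t\in J_n$, so the claim and $(*)$ apply to any sequence of times in $J_n$. Hence for each $D$, on the $\bar g(t)$-balls $B(x_n,2D)$ with $t\in J_n$, the function $v$ has a uniform positive lower bound and
\[ t\,\partial_t\bar g=-2\Ric-\bar g \]
tends to zero with all its derivatives.

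Follow the $\bar g(t_n)$-ball $B(x_n,D)$ backward from $t_n$. As long as lengths in it have not doubled, it lies in the balls just considered. So it stays unscathed, by Theorem~\ref{thm:perelman}(b), and its metric changes by $o(1)$. This therefore holds throughout $J_n$. In particular $\liminf v(x_n,(1-\tau)t_n)\ge w$, and we may repeat the argument with the same $\tau$. Finitely many repetitions reach $t_n/4$.
\end{proof}

We call such an $H$ a \emph{hyperbolic limit}. Given a base point $*\in H$, an \emph{$\eps$-approximation} into a Riemannian manifold $(Y,g)$ is an embedding $f:B(*,1/\eps)\to Y$ with $\|f^*g-h\|_{C^{[1/\eps]}}\le\eps$. We use the following form of Mostow--Prasad rigidity \cite[\S8]{Ham}, \cite[\S90]{KL}.

\begin{theo}\label{thm:rigid}
For every pointed hyperbolic manifold $(H,*)$ there is $\eps>0$ with the following property. A hyperbolic manifold which has at least as many cusps as $H$, and receives an $\eps$-approximation from $H$, is isometric to $H$.
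\end{theo}

Put $I_k=[2^k,2^{k+1}]$.

\begin{prop}\label{prop:track}
If there is a hyperbolic limit, then there are a hyperbolic manifold $(H,h)$ and embeddings $f_k:H_k\to M$, defined for all large $k$ on open sets which eventually contain each compact subset of $H$, such that, smoothly on compact sets,
\begin{enumerate}[(i)]
\item $f_k^*\bar g(t)\to h$, uniformly for $t\in I_k$;
\item $f_k^{-1}\circ f_{k+1}\to\mathrm{id}$.
\end{enumerate}
\end{prop}

\begin{proof}
Following Hamilton, choose a limit $(H,*)$ with the fewest cusps. An \emph{$\eps$-chart at stage $k$} is a map which is an $\eps$-approximation into $(M,\bar g(t))$ for all $t\in I_k$. Let $w=\frac12\vol B(*,1)$. Choose $\eps_0$ so small that Theorem~\ref{thm:rigid} holds with $2\eps_0$, and that an $\eps_0$-approximation sends $*$ to a point where $v\ge w$. Choose $D$ so that the subset $\{v\ge w\}$ of $H$ lies in $B(*,D-1)$.

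\begin{claim}
There are $\eps_k\to0$ such that, for large $k$ and every $\eps_0$-chart $f$ at stage $k+1$, there is an $\eps_k$-chart $f'$ at stage $k$ with $d(f(*),f'(*))\le D$ in the metric $\bar g(2^{k+1})$.
\end{claim}

To see this, take any sequence of such charts $f$ with $k\to\infty$, and apply Proposition~\ref{prop:limit} at the points $f(*)$ and times $2^{k+1}$. The limit receives a $2\eps_0$-approximation from $H$, so it is isometric to $H$. Its base point lies in $B(*,D-1)$. The embeddings realising the convergence are then charts $f'$ of arbitrarily good precision. As the sequence was arbitrary, the claim follows.

Each interval $[t/4,t]$ contains some $I_n$, so there are $\eps_0$-charts at arbitrarily late stages $n$. Fix $k_0$ beyond which the claim holds and $\eps_k\le\eps_0$. Descending from stage $n$ gives $\eps_k$-charts $f_k^n$ for $k_0\le k<n$. For fixed $k$, the points $f_k^n(*)$ lie in $\{v(\cdot,2^k)\ge w\}$, which is relatively compact by Proposition~\ref{prop:flow}. Along a diagonal subsequence they converge for every $k$. Put $f_k=f_k^{n(k)}$, with $n(k)$ far enough along this subsequence. Then (i) holds, and $d(f_k(*),f_{k+1}(*))\le D+1$ in $\bar g(2^{k+1})$.

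By the Arzel\`a--Ascoli theorem, every subsequence of $f_k^{-1}f_{k+1}$ subconverges to a local isometry of $H$. This is a covering, hence an isometry because the volume is finite. So $f_k^{-1}f_{k+1}$ is asymptotic to a sequence $\phi_k$ in the finite group $\operatorname{Isom}(H)$. Replacing $f_k$ by $f_k\psi_k$, where $\psi_{k_0}=\mathrm{id}$ and $\psi_{k+1}=\phi_k^{-1}\psi_k$, gives (ii).
\end{proof}

\section{Incompressibility and area in the ends}\label{sec:area}

For a contractible loop $\ell$ in $M$, or a loop in $\tilde M$, let $a_t(\ell)$ be the infimum of the $\bar g(t)$-areas of Lipschitz discs spanning it. The \emph{total curvature} of an immersed curve is the integral of the norm of its curvature vector. It is scale invariant.

\begin{lem}\label{lem:area}
Let $0<t_1\le t_2$ and $\theta=(t_1/t_2)^{1/4}$. If $\ell$ is smoothly immersed and has total curvature at most $\kappa$ at all times in $[t_1,t_2]$, then
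\[ a_{t_2}(\ell)\le\theta\,a_{t_1}(\ell)+4(1-\theta)(\kappa-2\pi). \]
\end{lem}

\begin{proof}
Lift $\ell$ to $\tilde M$. A $C^2$-small perturbation changes all the quantities arbitrarily little, so we may assume that $\ell$ is embedded. Let $A(t)=t\,a_t(\ell)$, and fix a regular time $t$. Since $(\tilde M,g(t))$ has bounded geometry, $A(t)$ is the area of a branched minimal disc $\Sigma$ \cite{Mor}, which is smooth up to the boundary \cite{HH}. Its Gauss curvature $K$ is at most $\sec(T\Sigma)$. The Gauss--Bonnet formula gives $\int_\Sigma K\ge2\pi-\kappa$, as branch points only increase the integral. Keeping $\Sigma$ fixed, we bound the upper right derivative of $A$ by
\[ -\int_\Sigma\operatorname{tr}_\Sigma\Ric=-\int_\Sigma\Big(\frac R2+\sec(T\Sigma)\Big)\le\frac3{4t}A+\kappa-2\pi. \]
That is, $(t^{1/4}a_t)'\le t^{-3/4}(\kappa-2\pi)$. The function $A$ is locally Lipschitz between singular times, and does not jump up at them because $g_+\le g$. So we may integrate.
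\end{proof}

For the rest of this section, let $H$ and $f_k$ be as in Proposition~\ref{prop:track}. Let $C_s\subset H$ be the compact core obtained by cutting each cusp at depth $s$. A \emph{horocycle at depth $s$} in a cusp is a closed geodesic of the flat torus $T^2\times\{s\}$. Its curvature is $1/2$, so in a fixed homotopy class its total curvature tends to zero as $s\to\infty$. For a fixed horocycle $c$, put $c_k=f_k\circ c$. Proposition~\ref{prop:track} gives two facts:
\begin{itemize}
\item the total curvature of $c_k$ tends to that of $c$, uniformly for $t\in I_k$;
\item short geodesics join $c_k$ to $c_{k+1}$ by an annulus whose $\bar g(2^{k+1})$-area tends to zero.
\end{itemize}

\begin{prop}\label{prop:incompressible}
For each $s$ and all large $k$, the manifold $M$ is obtained from $f_k(C_s)$ by attaching a $\pi_1$-injective product $T^2\times[0,\infty)$ to each boundary torus. In particular, $M$ is diffeomorphic to $H$.
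\end{prop}

\begin{proof}
Let $T$ be a component of $\partial C_s$. For large $k$ the maps $f_k|_T$ are homotopic, so they have the same kernel on $\pi_1T$. Suppose that it contains a nonzero class. Represent this class by a horocycle $c$ deep enough to have total curvature less than $\pi$. With $\theta=2^{-1/4}$, Lemma~\ref{lem:area} and the two facts above give
\[ a_{2^{k+1}}(c_{k+1})\le\theta\,a_{2^k}(c_k)-4\pi(1-\theta)+o(1). \]
The areas eventually become negative, which is absurd.

So every boundary torus of $f_k(C_s)$ is incompressible, and by van Kampen's theorem $\pi_1C_s$ injects into $\pi_1M$. By atoroidality each of these tori cuts off a product end. This end cannot contain $f_k(C_s)$, whose fundamental group is not abelian, so it lies on the other side. The union of $f_k(C_s)$ and these ends is open and closed in $M$. This includes the case of closed $H$, where $C_s=H$.
\end{proof}

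Fix a cusp of $H$, and let $E_k(s)$ be the corresponding product end attached to $f_k(C_s)$.

\begin{prop}\label{prop:map}
Let $\eps>0$. For every large $s$ there is $k_1$ with the following property. If $k\ge k_1$ and $t\in I_k$, then each compact subset of the interior of $E_k(s)$ lies in a product region $U=T^2\times(a,b)\subset E_k(s)$ which admits a smooth map $u:U\to\RR^2/\ZZ^2$, inducing an isomorphism on $\pi_1$, with
\[ \int_U|du|\le\eps\qquad\text{in the metric }\bar g(t). \]
\end{prop}

\begin{proof}
We first apply Lemma~\ref{lem:area} to long rectangles. Let $\gamma$ be a deck transformation, and let $c,d:\RR\to\tilde M$ be immersed curves which are \emph{$\gamma$-periodic}: $c(\cdot+1)=\gamma c$ and $d(\cdot+1)=\gamma d$. Choose an arc $\sigma$ from $c(0)$ to $d(0)$, and an arc $\sigma'$ back. Let $\ell_N$ run along $c|_{[0,N]}$, then $\gamma^N\sigma$, then $d|_{[0,N]}$ reversed, then $\sigma'$. Put
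\[ b_t(c,d)=\limsup_{N\to\infty}a_t(\ell_N)/N . \]
Changing the arcs changes $a_t(\ell_N)$ by a bounded amount, so $b_t$ does not depend on them. It satisfies the triangle inequality, and is at most the area per period of any periodic homotopy from $c$ to $d$. Arcs which make $\ell_N$ smoothly immersed contribute a total curvature independent of $N$. So if $c$ and $d$ each have total curvature at most $\kappa$ per period during $[t_1,t_2]$, then
\begin{equation}\label{eq:b}
b_{t_2}(c,d)\le\theta\,b_{t_1}(c,d)+8(1-\theta)\kappa,\qquad\theta=(t_1/t_2)^{1/4}.
\end{equation}

Put $\kappa=\eps/64$, and identify the group of the cusp with $\ZZ^2$. Take $s$ so large that the horocycles at depth $s$ in the two basis classes have total curvature less than $\kappa$. Let $c$ be one of them, with class $\gamma$. By Proposition~\ref{prop:track}(ii), the sets $E_k=E_k(s)$ for large $k$ are neighbourhoods of one end of $M$, and the $c_k$ define one class in its fundamental group. In the $g_0$-cusp of this end, let $d_j$ be horocycles at depth $j$ in that class, all on one vertical half-cylinder. Lift this half-cylinder, a homotopy from it to one of the $c_k$, and the thin annuli between successive $c_k$. We obtain $\gamma$-periodic curves, denoted by the same letters.

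Choose $k_0$ so that, for $k\ge k_0$, the loop $c_k$ has total curvature at most $\kappa$ during $I_k$ and $b_{2^{k+1}}(c_k,c_{k+1})\le\kappa$. The half-cylinder has finite area at time $2^{k_0}$, so
\[ L=\sup_j\,b_{2^{k_0}}(c_{k_0},d_j)<\infty. \]
Given $k$, Proposition~\ref{prop:flow} shows that for all large $j$ the total curvature of $d_j$ is at most $\kappa$ up to time $2^{k+1}$. For such $j$ put $\beta_i=b_{2^i}(c_i,d_j)$. With $\theta=2^{-1/4}$, inequality \eqref{eq:b} gives
\[ \beta_{i+1}\le\theta\beta_i+8(1-\theta)\kappa+\kappa\le\theta\beta_i+15(1-\theta)\kappa\qquad(k_0\le i<k). \]
Hence $\beta_k\le\theta^{k-k_0}L+15\kappa$. Choose $k_1$ with $\theta^{k_1-k_0}L<\kappa$. One more use of \eqref{eq:b} shows that $b_t(c_k,d_j)<16\kappa$ for $k\ge k_1$, $t\in I_k$ and all large $j$.

Now choose $U$, relatively compact in the interior of $E_k$ and containing the given compact set, and take $j$ so large that $d_j$ lies beyond $\overline U$. Let $\sigma'$ be $\sigma$ reversed. Project a nearly minimal disc spanning $\ell_N$ to $M$, and divide by $N$. For large $N$ this is a real $2$-chain $S$ of mass less than $16\kappa$ with $\partial S=c_k-d_j$.

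The chain $S$ differs by a cycle from an annulus which crosses $U$ vertically. A loop in $U$ can be pushed to infinity, so its intersection number with any cycle is zero. Therefore $S$ has intersection number $\pm\det(\gamma,\alpha)$ with each class $\alpha\in\pi_1U=\ZZ^2$, the sign being fixed. Smoothing the current $S$ \cite[\S15]{dR} gives a closed $1$-form on $U$ with these periods and $L^1$ norm at most $32\kappa$. Integrating the two forms obtained from the two basis classes gives $u$.
\end{proof}

\section{A noncollapsing theorem}\label{sec:noncollapse}

In this section $M$ is open. We work at one large time $t$, in the metric $\bar g(t)$, and the flow enters only through Theorem~\ref{thm:perelman}(b). Put
\[ w_0=2^{-12},\qquad\eta=\tfrac1{100}\,\tau(w_0/400). \]
Call $y\in\tilde M$ \emph{regular} if $\tilde v(y)\ge w_0/400$. For such a point $\rho(y)\ge100\eta$, and by Rauch's theorem the exponential map is $2$-bilipschitz from a Euclidean ball onto $B(y,10\eta)$.

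\begin{theo}\label{thm:noncollapse}
There is $\eps>0$ such that the following holds for all large $t$. Let $U\subset M$ be connected, open and $\pi_1$-injective. Let $u:U\to\RR^2/\ZZ^2$ be smooth, induce an isomorphism on $\pi_1$, and satisfy $\int_U|du|\le\eps$. Call $x\in U$ \emph{good} if $\tilde v(x)\ge w_0$ and some noncontractible loop in $U$ based at $x$ is shorter than $\eta$. If a path starts at a good point and its $2$-neighbourhood lies in $U$, then all its points are good.
\end{theo}

Let $\tilde U\subset\tilde M$ be a component of the preimage of $U$. We identify its stabiliser with $\ZZ^2$, so that $u$ lifts to a map $u:\tilde U\to\RR^2$ with $u(\gamma z)=u(z)+\gamma$. For $y\in\tilde U$ consider the finite sets
\[ F_y(r)=\{\gamma\in\ZZ^2: d(y,\gamma y)<r\}. \]
We need two lemmas. The first determines $\eps$.

\begin{lem}\label{lem:pair}
Suppose that $\eps\eta^{-2}$ is less than a certain universal constant. If $y$ is regular, $B(y,1)\subset\tilde U$ and $F_y(2\eta)\ne\{0\}$, then $F_y(\eta)$ contains two linearly independent elements.
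\end{lem}

\begin{proof}
Below, $C$ denotes universal constants. Let $n=\#F_y(\eta)$. The ball $B(y,6\eta)$ is covered by $C$ sets of diameter less than $\eta$, and each of them contains at most $n$ points of the orbit of $y$. So $\#F_y(6\eta)\le Cn$. Hence $B=B(y,3\eta)$ projects to $U$ with multiplicity at most $Cn$, and $\int_B|du|\le Cn\eps$.

Let $\gamma$ be an element of $F_y(2\eta)$ of largest Euclidean norm $m\ge1$. Both $B'=B(y,\eta)$ and $\gamma B'$ lie in $B$. If $u_B$ is the mean of $u$ over $B$, the Poincar\'e inequality gives
\[ m\vol B'=\Big|\int_{\gamma B'}u-\int_{B'}u\Big|\le2\int_B|u-u_B|\le C\eta\int_B|du|\le C\eta\,n\eps . \]
Thus $m\le C\eps\eta^{-2}n$. If $F_y(\eta)$ lay on a line, we would have $n\le2m+1\le3m$. This is impossible when $3C\eps\eta^{-2}<1$.
\end{proof}

\begin{lem}\label{lem:count}
Let $x\in\tilde U$ and $r\ge100\eta$. Let $\sigma:[0,r/4]\to\tilde U$ be a unit speed geodesic from $x$ whose projection to $M$ is minimising. Suppose that every point $y$ of $\sigma$ is regular and that $F_y(\eta)$ contains two independent elements. Then $\vol B(x,r)\ge w_0r^3$.
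\end{lem}

\begin{proof}
For $y$ on $\sigma$, choose $\alpha,\beta\in F_y(\eta)$ maximising $|\det(\alpha,\beta)|$. By Cramer's rule, every element of $F_y(\eta)$ has coordinates in $[-1,1]$ in the basis $\alpha,\beta$. So no nonzero element of $2\ZZ\alpha+2\ZZ\beta$ belongs to $F_y(\eta)$. The points
\[ (2p\alpha+2q\beta)\,y,\qquad p,q\in\ZZ,\quad 0\le p,q\le r/(8\eta), \]
are therefore $\eta$-separated. They lie within distance $2(p+q)\eta\le r/2$ of $y$.

Do this at $y=\sigma(i\eta)$ for the integers $0\le i\le r/(4\eta)$. The orbits of these points are at least $\eta$ apart, because the projection of $\sigma$ is minimising. We obtain at least $r^3/(256\eta^3)$ points which are $\eta$-separated and lie within $3r/4$ of $x$. The balls of radius $\eta/2$ about them are disjoint and contained in $B(x,r)$. Their centres are regular, so each has volume at least $\frac18\cdot\frac{4\pi}3(\eta/2)^3\ge\eta^3/16$.
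\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noncollapse}]
Lift the path to $\tilde U$. It suffices to show that if $x_0$ and $x$ lie on it, $x_0$ is good and $d(x_0,x)\le\eta/2$, then $x$ is good. Put $r=\rho(x)$. Since $M$ is complete and open, a minimising ray starts at the projection of $x$. Let $\sigma$ be the lift at $x$ of its initial segment of length $r/4$. Lemma~\ref{lem:near} gives $\tilde v(x)\ge w_0/20$, and then $\tilde v\ge w_0/400$ on $\sigma$. So all points of $\sigma$ are regular, and $r\ge100\eta$.

If $d(y,y')\le\eta/2$, then $F_y(\eta)\subset F_{y'}(2\eta)$. Start from $F_{x_0}(\eta)\ne\{0\}$, move to $x$ and then along $\sigma$ in steps of at most $\eta/2$, and apply Lemma~\ref{lem:pair} after each step. We find that $F_y(\eta)$ contains two independent elements for every $y$ on $\sigma$. In particular $F_x(\eta)\ne\{0\}$, and Lemma~\ref{lem:count} gives $\tilde v(x)\ge w_0$.
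\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We prove Theorem~\ref{thm:main} for the flow fixed in Section~\ref{sec:flow}. Either $\sup_Mv(\cdot,t)\to0$ as $t\to\infty$, or Proposition~\ref{prop:limit} provides a hyperbolic limit.

\subsection{The collapsing case}

We exclude the first alternative in the same way as \cite{BBM15}, by Perelman's collapsing theorem. The following is a special case of \cite[Theorem 0.2]{MT}; see also \cite{KLc}.

\begin{theo}\label{thm:collapse}
Let $N_n$ be compact Riemannian $3$-manifolds and let $w_n\to0$. Assume that:
\begin{enumerate}[(i)]
\item each point is the centre of a ball, of some radius $r$, with $\sec\ge-r^{-2}$ and volume at most $w_nr^3$;
\item each boundary component is an incompressible convex torus of diameter at most $w_n$, with a collar isometric to the part $T^2\times[0,200]$ of a cusp;
\item for every $w>0$ there are constants $\tau$ and $K_m$ such that, for each $m$, statement (a) of Theorem~\ref{thm:perelman} holds in $N_n$ for large $n$.
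\end{enumerate}
Then $N_n$ is a graph manifold for large $n$.
\end{theo}

Suppose that $\sup_Mv(\cdot,t)\to0$. If $M$ is closed, the theorem applies to $N_n=(M,\bar g(n))$. If $M$ is open, then in each cusp $\bar g(n)$ is asymptotic to $(1+\lambda/n)h$. Fix a smooth positive function $\psi(s)$ equal to $e^{-s}$ for $s\le1$ and to $e^s$ for $s\ge2$. For a very large $s_n$, interpolate over $[s_n,s_n+1]$ from $\bar g(n)$ to
\[ ds^2+e^{-s_n}\psi(s-s_n)\,g_T, \]
and cut at $s=s_n+202$. The resulting manifold $N_n$ satisfies (ii). On the $2$-neighbourhood of the modified region, each derivative of curvature is bounded as $n\to\infty$ and the volume tends to zero. So (i) and (iii) hold for centres within distance $1$ of that region. For other centres they are inherited from $\bar g(n)$.

In both cases $M$ is the interior of a graph manifold. An irreducible graph manifold splits along incompressible tori into Seifert pieces. By atoroidality these tori are parallel to the boundary, so $M$ is Seifert fibred, contrary to our assumption.

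\subsection{The noncollapsing case}

There is thus a hyperbolic limit. Take $H$ and $f_k$ from Proposition~\ref{prop:track}. With base point $f_k(*)$ for $t\in I_k$, the metrics $\bar g(t)$ converge to $H$, which is diffeomorphic to $M$ by Proposition~\ref{prop:incompressible}. This proves (i).

\begin{claim}\label{cl:final}
There is $w>0$ such that $v\ge w$ everywhere on $(X,\bar g(t))$ for all large $t$.
\end{claim}

For closed $M$ this follows from (i). Suppose that $M$ is open, and take $\eps$ from Theorem~\ref{thm:noncollapse}. Fix $s$ so large that, in every cusp of $H$, Proposition~\ref{prop:map} applies and some horocycle at depth $s$ is shorter than $\eta$. Let $k$ be large and $t\in I_k$. On $f_k(C_{s+3})$, convergence gives a uniform positive lower bound for $v$, hence for $\tilde v$.

Any other point $x$ lies in an end $E_k(s)$, beyond the torus $f_k(T^2\times\{s+3\})$. Join a point $x_0$ of this torus to $x$ by a path which stays beyond it. The closed $2$-neighbourhood of the path is a compact subset of the interior of $E_k(s)$, so Proposition~\ref{prop:map} provides $U$ and $u$. A noncontractible loop shorter than $\eta$ passes through $x_0$. Since the end is $\pi_1$-injective, the unit ball about a lift of $x_0$ is almost isometric to a unit ball of hyperbolic space, so $\tilde v(x_0,t)>1$. Thus $x_0$ is good, and Theorem~\ref{thm:noncollapse} gives $\tilde v(x,t)\ge w_0$. The size of $k$ required does not depend on $x$, so the claim is proved.

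By Claim~\ref{cl:final} and Theorem~\ref{thm:perelman}(b), with $\tau=\tau(w)$, the whole of $M\times[(1-\tau)t,t]$ is unscathed for every large $t$, and $|\Rm_{g(t)}|\le\tau^{-2}t^{-1}$. This gives (iii). It also shows that the singular times lie in a bounded interval, which gives (ii). \qed

\begin{thebibliography}{99}

\bibitem{Bam1} R. Bamler, \emph{Long-time analysis of 3 dimensional Ricci flow I}, arXiv:1112.5125.

\bibitem{Bam2} R. Bamler, \emph{Long-time analysis of 3 dimensional Ricci flow II}, arXiv:1210.1845.

\bibitem{Bam0} R. Bamler, \emph{Long-time behavior of 3-dimensional Ricci flow: introduction}, Geom. Topol. 22 (2018), 757--774.

\bibitem{BamA} R. Bamler, \emph{Long-time behavior of 3-dimensional Ricci flow, A: Generalizations of Perelman's long-time estimates}, Geom. Topol. 22 (2018), 775--844.

\bibitem{B3MP} L. Bessi\`eres, G. Besson, M. Boileau, S. Maillot and J. Porti, \emph{Geometrisation of 3-manifolds}, EMS Tracts in Mathematics 13, 2010.

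\bibitem{BBM11} L. Bessi\`eres, G. Besson and S. Maillot, \emph{Ricci flow on open 3-manifolds and positive scalar curvature}, Geom. Topol. 15 (2011), 927--975.

\bibitem{BBM15} L. Bessi\`eres, G. Besson and S. Maillot, \emph{Long time behaviour of Ricci flow on open 3-manifolds}, Comment. Math. Helv. 90 (2015), 377--405; arXiv:1211.4103.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

\bibitem{CZ} B.-L. Chen and X.-P. Zhu, \emph{Uniqueness of the Ricci flow on complete noncompact manifolds}, J. Differential Geom. 74 (2006), 119--154.

\bibitem{Gro} M. Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Birkh\"auser, 1999.

\bibitem{Ham} R. Hamilton, \emph{Non-singular solutions of the Ricci flow on three-manifolds}, Comm. Anal. Geom. 7 (1999), 695--729.

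\bibitem{HH} E. Heinz and S. Hildebrandt, \emph{Some remarks on minimal surfaces in Riemannian manifolds}, Comm. Pure Appl. Math. 23 (1970), 371--377.

\bibitem{JV} R. Jiang and F. Vargas Pallete, \emph{Volume comparison on finite-volume hyperbolic 3-manifolds}, arXiv:2509.03566.

\bibitem{KL} B. Kleiner and J. Lott, \emph{Notes on Perelman's papers}, Geom. Topol. 12 (2008), 2587--2858.

\bibitem{KLc} B. Kleiner and J. Lott, \emph{Locally collapsed 3-manifolds}, Ast\'erisque 365 (2014), 7--99.

\bibitem{MT} J. Morgan and G. Tian, \emph{Completion of the proof of the Geometrization Conjecture}, arXiv:0809.4040; expanded as \emph{The Geometrization Conjecture}, Clay Mathematics Monographs 5, 2014.

\bibitem{Mor} C. B. Morrey, \emph{The problem of Plateau on a Riemannian manifold}, Ann. of Math. 49 (1948), 807--851.

\bibitem{NZ} A. Naber and R. Zhang, \emph{Topology and $\eps$-regularity theorems on collapsed manifolds with Ricci curvature bounds}, arXiv:1412.1326.

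\bibitem{Per2} G. Perelman, \emph{Ricci flow with surgery on three-manifolds}, arXiv:math/0303109.

\bibitem{Per3} G. Perelman, \emph{Finite extinction time for the solutions to the Ricci flow on certain three-manifolds}, arXiv:math/0307245.

\bibitem{dR} G. de Rham, \emph{Differentiable manifolds}, Grundlehren 266, Springer, 1984.

\end{thebibliography}

\end{document}
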